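# Gap opening between thin potential walls: a short proof of the Borisov–Exner theorem, with corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov and Exner studied a two-dimensional periodic operator with high, narrow potential walls. Their theorem gives a spectral gap, three terms in the expansion of each edge, and the quasimomenta at which the edges are attained. We give a short proof based on one integration across a wall and on the vanishing of the current at a band edge. The statement in their arXiv paper is false in several details. We prove the corrected statement, with all the remainder estimates originally claimed and for a larger range of exponents, and we show that the corrections are necessary.

## 1. Introduction

### The operator

Let $\square=(0,a_1)\times(0,a_2)$. For small $\varepsilon>0$, consider in $L^2(\mathbb R^2)$ the operator $H=-\Delta+\varepsilon^\alpha L+W$, where
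$$
L=\partial_1A_{11}\partial_1+i(A_1\partial_1+\partial_1A_1)+A_0,\qquad
W(x_2)=\varepsilon^{-3/2}\sum_{j\in\mathbb Z}V\Big(\frac{x_2-ja_2}{\varepsilon}\Big).
$$
The coefficients $A_{11},A_1\in C^1$ and $A_0\in C$ are real and periodic with cell $\square$. The function $V\ge0$ is bounded, is supported in $[-2a_3,2a_3]$, and has $v:=\int_{\mathbb R}V>0$.

The band functions $E_1(\tau)\le E_2(\tau)\le\cdots$ are the eigenvalues of $H$ on $\square$ with quasiperiodic boundary conditions: the shift $x_j\mapsto x_j+a_j$ multiplies functions by $e^{i\tau_ja_j}$. We regard $\tau_j$ modulo $2\pi/a_j$.

### Previous results

As $\varepsilon\to0$, the walls cut the plane into Dirichlet strips. For a single waveguide, Borisov and Pankrashkin [2] showed that a small periodic perturbation can open a gap where two dispersion curves cross with slopes of opposite signs. The edges are then attained near the crossing. Interior band edges had been found earlier for periodic graphs [3].

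Borisov and Exner [1, Theorem 2.1] extended this mechanism to $H$, for $1/3<\alpha<1/2$. Their proof uses two norm-resolvent estimates, two constructions of matched asymptotic expansions, and the Vishik–Lyusternik lemma. I know of no other proof. All references to [1] concern the arXiv text; I have not seen the journal version.

### The theorem

Write
$$
a=a_2,\qquad \omega_p=\frac{\pi p}{a},\qquad s_p(x_2)=\sqrt{2/a}\,\sin\omega_px_2,\qquad \kappa=\frac{8\pi^2}{a^3v}.
$$
As in [1], fix $\tau_0\in[0,\pi/a_1]$ and $\xi_1,\xi_2\in\tau_0+\frac{2\pi}{a_1}\mathbb Z$ such that
$$
E_0:=\xi_1^2+\omega_1^2=\xi_2^2+\omega_2^2<\omega_3^2,\qquad \xi_1\xi_2<0. \tag{1}
$$
Inner products are antilinear in the first argument. For $p,q\in\{1,2\}$ put
$$
\psi_p=a_1^{-1/2}e^{i\xi_px_1}s_p(x_2),\qquad
M_{pq}=\langle\psi_p,L\psi_q\rangle,\qquad
B_{pq}=\langle\partial_2\psi_p,L\psi_q\rangle,
$$
with products in $L^2(\square)$. Define
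$$
w_1=\frac{|\xi_2|}{|\xi_1|+|\xi_2|},\quad w_2=1-w_1,\quad
g=\sqrt{w_1w_2}\,|M_{12}|,\quad D=B_{12}+\overline{B_{21}}.
$$
By (1), $w_1\xi_1+w_2\xi_2=0$ and $0<w_1<w_2$. Finally, let
$$
\beta_\pm=w_1M_{11}+w_2M_{22}\pm2g,\qquad
t_\pm=\frac{M_{22}-M_{11}\pm g(w_2^{-1}-w_1^{-1})}{2(\xi_1-\xi_2)},
$$
$$
\rho_\pm=\mp\frac{a^2g}{2\pi^2(4w_2-w_1)}\operatorname{Im}\frac{D}{M_{12}}.
$$
There is a mirror crossing at $-\tau_0$. A superscript $\sigma\in\{1,-1\}$ means that $(\xi_1,\xi_2)$ is replaced by $(\sigma\xi_1,\sigma\xi_2)$. Set $\beta_l=\max_\sigma\beta_-^\sigma$ and $\beta_r=\min_\sigma\beta_+^\sigma$.

**Theorem.** *Let $1/4<\alpha<1/2$ and $0<\tau_0<\pi/a_1$. Assume (1), $M_{12}^\sigma\ne0$ for both $\sigma$, and $\beta_l<\beta_r$. Then for all small $\varepsilon$ the spectrum of $H$ has a gap $(\eta_l,\eta_r)$ with*
$$
\begin{aligned}
\eta_l&=E_0+\varepsilon^\alpha\beta_l-\varepsilon^{1/2}\kappa w_1+O(\varepsilon^{2\alpha}),\\
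\eta_r&=E_0+\varepsilon^\alpha\beta_r-4\varepsilon^{1/2}\kappa w_2+O(\varepsilon^{2\alpha}).
\end{aligned} \tag{2}
$$
*Every quasimomentum at which $\eta_l$, respectively $\eta_r$, is attained has the form*
$$
\begin{aligned}
\tau&=(\sigma\tau_0,\,0)+\varepsilon^\alpha(t_-^\sigma,\rho_-^\sigma)+O(\varepsilon^{1/2})
&&\text{for some $\sigma$ with }\beta_-^\sigma=\beta_l,\\
\tau&=(\sigma\tau_0,\,\pi/a)+\varepsilon^\alpha(t_+^\sigma,\rho_+^\sigma)+O(\varepsilon^{1/2})
&&\text{for some $\sigma$ with }\beta_+^\sigma=\beta_r.
\end{aligned} \tag{3}
$$

### What is new

**The proof.** It needs no resolvent convergence, inner or outer expansions, cut-off functions or correctors. Three observations replace them.

1. One integration of the equation across a wall gives everything needed about the wall.
2. Since $L$ contains no $x_2$-derivative, it is bounded relative to $-\Delta+W$ uniformly in $\varepsilon$. We can therefore work with the exact eigenfunctions of $-\Delta+W$.
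3. Both components of the current vanish at a band edge. The first reduces the determination of the edge and of $\tau_1$ to two linear equations. The second determines $\tau_2$.

**The statement.** We correct several constants and the position of the upper edge. We also add the term $\varepsilon^\alpha\rho_\pm^\sigma$, without which (3) is false. The values $\tau_0=0,\pi/a_1$ are allowed in [1], but the asserted gap need not exist there. Section 6 proves these claims and gives a replacement for those two values.

The range of $\alpha$ is larger than in [1]. We do not need the coefficients of $L$ to vanish near $\partial\square$, or a pointwise lower bound on $V$.

### Tools and conventions

We use three textbook facts [4, 5].

- The band functions are continuous, and their ranges make up the spectrum.
- The min–max principle holds. In particular, the ordered eigenvalues of two Hermitian matrices differ by at most the norm of their difference.
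- Suppose a self-adjoint family with fixed domain depends polynomially on a parameter. Then a simple isolated eigenvalue is smooth, with derivative $\langle u,H'u\rangle$, where $u$ is the normalized eigenfunction. This is the Feynman–Hellmann formula.

Treating a thin barrier as a point interaction goes back to Kronig and Penney [6]. The localization in Section 3 follows [2], and Lemma 3 is the usual projection argument of degenerate perturbation theory. The relation between group velocity and current is classical; see [7] for a recent use at band edges.

From now on,
$$
\delta=\varepsilon^\alpha,\qquad h=\varepsilon^{1/2},\qquad d=2a_3h^2,\qquad \theta=a\tau_2 .
$$
The condition on $\alpha$ says that $h=o(\delta)$ and $\delta^2=o(h)$. All estimates hold for small $\varepsilon$, with constants independent of $\varepsilon$ and $\tau$.

## 2. The wall

Let $\mathcal A=-\partial_2^2+W$. In this section we write $x$ for $x_2$. The potential $W$ vanishes on $(d,a-d)$, and $\int_{-d}^dW=v/h$.

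**Lemma 1.** *Let $y\in H^2_{\rm loc}(\mathbb R)$ take values in a Hilbert space and satisfy $y(x+a)=e^{i\theta}y(x)$. Suppose that $\|y\|+\|\mathcal Ay\|\le1$ in $L^2(0,a)$. Then $|y'|\le C$ everywhere, and*
$$
y(x)=\frac hv\big(y'(d)-y'(-d)\big)+O(h^2)\qquad\text{for }|x|\le d. \tag{4}
$$

*Proof.* On $(d,a-d)$ both $y$ and $y''=-\mathcal Ay$ are bounded in $L^2$, so $|y'|\le C$ there. In particular $|y'(\pm d)|\le C$.

Let $Y=\max_{[-d,d]}|y'|$. On $[-d,d]$, the function $y$ varies by at most $2dY$, and $\int_{-d}^d|\mathcal Ay|\le\sqrt{2d}$. Integrating $y''=Wy-\mathcal Ay$ over this interval gives
$$
y'(d)-y'(-d)=\frac vh\,y(x)+O(hY+h),\qquad |x|\le d.
$$
Thus $|y|\le C(h+h^2Y)$ on $[-d,d]$, and
$$
Y\le|y'(d)|+\int_{-d}^d|y''|\le C(1+hY).
$$
Hence $Y\le C$, and (4) follows. ∎

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\mathcal A$ on scalar functions with $y(x+a)=e^{i\theta}y(x)$. Let $\phi_1,\phi_2,\dots$ be orthonormal eigenfunctions, and put $b_p=s_p'(0)$.

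**Lemma 2.** *For each fixed $p$, after a choice of phase, $\phi_p=s_p+O(h)$ on $[0,a]$ and $\phi_p'=s_p'+O(h)$ on $[d,a-d]$. Moreover,*
$$
\lambda_p=\omega_p^2-h\gamma_p(\theta)+O(h^2),\qquad
\gamma_p(\theta)=\frac{2\omega_p^2}{av}\,\big|1-(-1)^pe^{i\theta}\big|^2 .
$$
*In particular, $\gamma_1=\kappa\cos^2(\theta/2)$ and $\gamma_2=4\kappa\sin^2(\theta/2)$.*

*Proof.* Write $\phi=\phi_p$, $\lambda_p=k^2$ with $k>0$, and $\ell=a-2d$. Test functions supported in $[d,a-d]$ give $k\le\pi p/\ell$. So Lemma 1 applies, and $\phi=O(h)$ on the walls. Between the walls,
$$
\phi(x)=\phi(d)\cos k(x-d)+\phi'(d)\,\frac{\sin k(x-d)}k. \tag{5}
$$
Since $\|\phi\|=1$, the number $\phi'(d)$ stays away from zero. We choose it positive.

Taking $x=a-d$ in (5) gives $k^{-1}\sin k\ell=O(h)$. Hence $k=\omega_q+O(h)$ for some $1\le q\le p$. Now (5) and the normalization give the asserted estimates for $\phi$ and $\phi'$, with $s_q$ in place of $s_p$. By induction on $p$, orthogonality to $\phi_1,\dots,\phi_{p-1}$ forces $q=p$.

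Put $\zeta=(-1)^pe^{i\theta}$. Then $\phi'(d)=b_p+O(h)$ and $\phi'(-d)=\bar\zeta b_p+O(h)$. By (4),
$$
\phi(\pm d)=\frac hv\,b_p(1-\bar\zeta)+O(h^2).
$$
Take $x=a-d$ in (5) again, now using $k\ell=\pi p+a(k-\omega_p)+O(h^2)$. This gives
$$
\zeta\phi(-d)-\phi(d)=\frac{ab_p}{\omega_p}(k-\omega_p)+O(h^2).
$$
The left side equals $-\frac hvb_p|1-\zeta|^2+O(h^2)$. Solving for $k$ and squaring finishes the proof. ∎

## 3. Reduction to two modes

Let $K=-\partial_1^2+\mathcal A$ on $\square$, with quasimomentum $\tau$. It has the orthonormal eigenbasis $a_1^{-1/2}e^{i\xi x_1}\phi_p(x_2)$, where $\xi\in\tau_1+\frac{2\pi}{a_1}\mathbb Z$. Both summands of $K$ are nonnegative and diagonal in this basis, and $L$ differentiates only in $x_1$. Therefore, with $\|u\|_K=\|(K+1)u\|$,
$$
\sum_{j=0}^2\|\partial_1^ju\|+\|\mathcal Au\|+\|Lu\|\le C\|u\|_K,\qquad
|\langle u,Lu\rangle|\le C\langle u,(K+1)u\rangle. \tag{6}
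$$

Arrange the numbers $\xi^2+\omega_p^2$ in increasing order as $\mathcal E_1(\tau_1)\le\mathcal E_2(\tau_1)\le\cdots$. The first $j$ eigenvalues of $K$ involve only $p\le j$. So Lemma 2, (6) and the min–max principle give, for each fixed $j$,
$$
E_j(\tau)=\mathcal E_j(\tau_1)+O(\delta). \tag{7}
$$
The same estimate holds for the eigenvalues of $K$.

By (1), the curves $\xi^2+\omega_p^2$ meet the level $E_0$ only at $\tau_1=\pm\tau_0$. At each of these two points exactly two curves do so, one with positive and one with negative slope. Hence the number $N$ of curves below $E_0$ is the same for all $\tau_1\ne\pm\tau_0$.

Use the subscripts $-$ and $+$ for the indices $N$ and $N+1$. Since the slopes are nonzero, compactness gives
$$
\mathcal E_\pm(\sigma\tau_0)=E_0,\qquad
\pm\big(\mathcal E_\pm(\tau_1)-E_0\big)\ge C^{-1}\operatorname{dist}(\tau_1,\{\tau_0,-\tau_0\}). \tag{8}
$$
Define
$$
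\eta_l=\max E_-,\qquad \eta_r=\min E_+ .
$$
If $\eta_l<\eta_r$, then $(\eta_l,\eta_r)$ is a gap. Below, "extremum" means maximum for $E_-$ and minimum for $E_+$.

By (7) and (8), we can fix $R$ so that
$$
\pm E_\pm(\tau_1,\tau_2)>\pm E_\pm(\sigma\tau_0,\tau_2)\quad\text{for both }\sigma
$$
whenever the distance in (8) is at least $R\delta$. Thus all global extrema lie in the two windows
$$
\tau_1=\sigma\tau_0+\delta t,\qquad |t|\le R.
$$
Also, for fixed $\theta$, the extremum over either window is attained in its interior.

We work in the window $\sigma=1$; the other is treated identically. Put $\chi_p=a_1^{-1/2}e^{i(\xi_p+\delta t)x_1}$, and define the Hermitian matrix
$$
T=E_0I+\delta M+\operatorname{diag}\big(2\delta t\xi_p-h\gamma_p(\theta)\big)_{p=1,2}. \tag{9}
$$

**Lemma 3.** *Let $|t|\le R$. Then $E_-$ and $E_+$ equal the ordered eigenvalues of $T$ up to $O(\delta^2)$. A normalized eigenfunction $u$ for $E=E_\pm$ has the form*
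$$
u=c_1\chi_1\phi_1+c_2\chi_2\phi_2+u^\perp,
$$
*where*
$$
\|u^\perp\|_K=O(\delta),\qquad |c|^2=1+O(\delta^2),\qquad Tc=Ec+O(\delta^2). \tag{10}
$$
*With $u_0=c_1\psi_1+c_2\psi_2$, we also have*
$$
\|\partial_1^j(u-u_0)\|=O(\delta)\quad(j=0,1,2),\qquad \|Lu-Lu_0\|=O(\delta). \tag{11}
$$

*Proof.* The functions $\chi_p\phi_p$, $p=1,2$, are eigenfunctions of $K$ with eigenvalues
$$
\Lambda_p=E_0+2\delta t\xi_p-h\gamma_p+O(\delta^2).
$$
Let $u^\perp$ be the component of $u$ orthogonal to both. By (7), $E=E_0+O(\delta)$, and the other eigenvalues of $K$ stay a fixed distance from $E_0$. Thus $(K+1)(K-E)^{-1}$ is uniformly bounded on the orthogonal complement of these two functions.

The equation $(K-E)u=-\delta Lu$ and (6) give first $\|u\|_K\le C$, and then $\|u^\perp\|_K=O(\delta)$. Together with (6) and Lemma 2, this proves (11). Pairing the equation with $\chi_p\phi_p$ gives
$$
(E-\Lambda_p)c_p=\delta\langle\chi_p\phi_p,Lu\rangle=\delta(Mc)_p+O(\delta^2),
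$$
that is, $Tc=Ec+O(\delta^2)$.

Now take orthonormal eigenfunctions for $E_-$ and $E_+$. Since $\|u^\perp\|=O(\delta)$, their coefficient vectors are orthonormal up to $O(\delta^2)$. They therefore differ by $O(\delta^2)$ from the columns of a unitary matrix $U$. Then $U^*TU=\operatorname{diag}(E_-,E_+)+O(\delta^2)$, which proves the first assertion. ∎

The eigenvalues of $T$ differ by at least $2\delta|M_{12}|$. By Lemma 3 and (7), the eigenvalues $E_\pm$ are therefore simple throughout the window. The diagonal entries of $T$ lie between its eigenvalues, so we also have
$$
\pm(E_\pm-T_{11})\ge-C\delta^2. \tag{12}
$$
Conjugation by $e^{i\tau\cdot x}$ makes the operator polynomial in $\tau$, on a fixed domain. The Feynman–Hellmann formula then gives
$$
\partial_{\tau_1}E=2\operatorname{Im}\langle u,\partial_1u\rangle+O(\delta),\qquad
\partial_{\tau_2}E=2\operatorname{Im}\langle u,\partial_2u\rangle. \tag{13}
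$$

## 4. No current along the walls: the edges and $\tau_1$

Fix $\theta$, and let $t$ be any point at which $E=E_\pm$ attains its extremum over the window. There $\partial_{\tau_1}E=0$, so (11) and (13) give $\xi_1|c_1|^2+\xi_2|c_2|^2=O(\delta)$. Since $|c|^2=1+O(\delta^2)$, it follows that
$$
|c_p|^2=w_p+O(\delta). \tag{14}
$$

Put $z=\bar c_1M_{12}c_2$, so that $|z|=g+O(\delta)$. Multiplying the $p$-th row of $Tc=Ec+O(\delta^2)$ by $\bar c_p$ gives
$$
(E-T_{11})|c_1|^2=\delta z+O(\delta^2),\qquad
(E-T_{22})|c_2|^2=\delta\bar z+O(\delta^2).
$$
The left sides are real, so $\operatorname{Im}z=O(\delta)$. Inequality (12) fixes the sign of $\operatorname{Re}z$. Hence
$$
\bar c_1M_{12}c_2=\pm g+O(\delta). \tag{15}
$$
We obtain two linear equations for $E$ and $t$:
$$
E=E_0+\delta\Big(2\xi_pt+M_{pp}\pm\frac g{w_p}\Big)-h\gamma_p(\theta)+O(\delta^2),\qquad p=1,2.
$$
Their difference gives
$$
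\delta t=\delta t_\pm+O(h). \tag{16}
$$
Their average with weights $w_1,w_2$ does not contain $t$. It reads
$$
E=E_0+\delta\beta_\pm-h\kappa\Big(w_1+(4w_2-w_1)\sin^2\frac\theta2\Big)+O(\delta^2). \tag{17}
$$

It remains to take the extremum over $\theta$ and over the two windows. Since $4w_2-w_1>0$, the explicit part of (17) is largest at $\theta=0$ and smallest at $\theta=\pi$. This proves (2). Since $h=o(\delta)$ and $\beta_l<\beta_r$, we have $\eta_l<\eta_r$, so the gap exists.

Now compare (17) with (2) at any global extremum. The window must satisfy $\beta_-^\sigma=\beta_l$, respectively $\beta_+^\sigma=\beta_r$. With (16), this proves the formula for $\tau_1$ in (3). Since $\delta^2=o(h)$, the same comparison gives, modulo $2\pi$,
$$
\theta=o(1)\ \text{ at }\eta_l,\qquad \theta=\pi+o(1)\ \text{ at }\eta_r. \tag{18}
$$

## 5. No current across the walls: $\tau_2$

Let $u$ be the normalized eigenfunction at a global extremum. Regard $y(x_2)=u(\cdot,x_2)$ as a function with values in $L^2(0,a_1)$, and write $(\cdot,\cdot)$ for the inner product of that space. Then
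$$
y''=(-\partial_1^2+\delta L+W-E)y.
$$
For each fixed $x_2$ the operator on the right is symmetric. Hence the current $\operatorname{Im}(y,y')$ is independent of $x_2$. By (13) and $\partial_{\tau_2}E=0$, it is zero.

By (6), Lemma 1 applies to $y$. Insert (4) into $\operatorname{Im}(y(d),y'(d))=0$, and use $y'(-d)=e^{-i\theta}y'(a-d)$. The result is
$$
\operatorname{Im}\big(e^{-i\theta}Z\big)=O(h),\qquad Z:=\big(y'(d),y'(a-d)\big). \tag{19}
$$
So it suffices to compute $Z$.

The functions $\chi_1,\chi_2$ are orthonormal. Put $y_p=(\chi_p,y)$. Lemma 1, applied to $u^\perp$, gives $\|\partial_2u^\perp(\cdot,x_2)\|=O(\delta)$ for every $x_2$. With Lemma 2, this yields
$$
y_p'(d)=c_pb_p+O(\delta),\qquad
Z=\sum_{p=1}^2\overline{y_p'(d)}\,y_p'(a-d)+O(\delta^2). \tag{20}
$$
Between the walls, the eigenvalue equation gives
$$
y_p''+\omega_p^2y_p=\delta(\chi_p,Lu)+\nu_py_p,\qquad
\nu_p=(\xi_p+\delta t)^2+\omega_p^2-E=O(\delta).
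$$
Multiply by $s_p'$ and integrate over $(d,a-d)$. The left side becomes $[y_p's_p'-y_ps_p'']_d^{a-d}$. The term with $\nu_p$ contributes $O(\delta^2)$, because $y_p=c_ps_p+O(\delta)$ in $L^2$ and $\int_d^{a-d}s_ps_p'=0$. Using (11) and $d=O(\delta^2)$, we get
$$
b_p\big((-1)^py_p'(a-d)-y_p'(d)\big)=\delta(Bc)_p+O(\delta^2).
$$
Substitution in (20) gives
$$
Z=\sum_{p=1}^2(-1)^p\Big(|y_p'(d)|^2+\delta\,\bar c_p(Bc)_p\Big)+O(\delta^2).
$$

The entries $B_{pp}$ are real, again because $L$ is symmetric for each fixed $x_2$. Since $b_p^2=2\pi^2p^2/a^3$, formulas (14) and (15) give
$$
\operatorname{Re}Z=\frac{2\pi^2}{a^3}(4w_2-w_1)+O(\delta),
$$
$$
\operatorname{Im}Z=-\delta\operatorname{Im}(\bar c_1c_2D)+O(\delta^2)
=\mp\delta g\operatorname{Im}\frac D{M_{12}}+O(\delta^2).
$$
Thus $|Z|$ stays away from zero, and $\arg Z=a\delta\rho_\pm+O(\delta^2)$. Equation (19) becomes
$$
\sin(\theta-a\delta\rho_\pm)=O(h).
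$$
Together with (18), this is the formula for $\tau_2$ in (3). The theorem is proved. ∎

## 6. Why the printed statement must be changed

This section is not used in the proof.

### (a) The constants

The formulas of [1] use four auxiliary numbers $k_1,\dots,k_4$. They should be
$$
k_1=-(\xi_1+\xi_2),\quad k_2=\tfrac12(M_{11}+M_{22}),\quad
k_3=\xi_1-\xi_2,\quad k_4=\tfrac12(M_{22}-M_{11}).
$$
The printed $k_1$ has $\tau_1$ in place of $2\tau_1$, and the printed $k_2$ has the opposite sign. Also, $\langle V\rangle$ must mean $\int_{\mathbb R}V$, as it does in Section 3 of [1].

With these values, $k_1/k_3=w_1-w_2$ and $1-k_1^2/k_3^2=4w_1w_2$. The formula for $\beta_\pm$ in [1] then equals ours. The numbers $t_l,t_r$ of [1] equal $-t_-,-t_+$, so they must enter (3) with the opposite sign.

A vector $e$ with $|e_p|^2=w_p$ and $\bar e_1M_{12}e_2=\pm g$ is an eigenvector of $M+2t_\pm\operatorname{diag}(\xi_p)$. It belongs to the larger eigenvalue for $+$ and to the smaller for $-$. So the vectors $e_{l/r}$ of [1] satisfy $|e_{l/r}^{(p)}|^2=w_p$. Of the cases distinguished there, only $|e^{(1)}|<|e^{(2)}|$ occurs.

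### (b) The upper edge

After these adjustments, [1] gives the same expansion of $\eta_l$ as (2). For $\eta_r$ it gives the coefficient $-\kappa w_2$ and the limiting position $\tau_2=\pm\pi/(2a)$. By the theorem, the correct values are $-4\kappa w_2$ and $\pm\pi/a$.

The discrepancy arises in the formula for $\lambda^\pm_{1/2}$ in Section 4 of [1]. It has $\cos^2\theta$ and $\sin^2\theta$ in place of $\cos^2(\theta/2)$ and $4\sin^2(\theta/2)$. The one-dimensional formula in Section 3.2 of [1] agrees with Lemma 2.

### (c) The shift in $\tau_2$

The statement in [1] has no term $\varepsilon^\alpha\rho_\pm^\sigma$. This term does vanish if the coefficients of $L$ are even in $x_1$, since $M_{12}$ and $D$ are then real. In general it does not.

To construct examples, note that the integrals of a real function $A_0\in C_c^\infty(\square)$ against finitely many linearly independent real continuous functions can be prescribed arbitrarily. Otherwise some nontrivial linear combination of these functions would annihilate all test functions.

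Take $L=A_0$ and
$$
a_1=2\pi/3,\qquad a_2=\pi,\qquad \tau_0=1,\qquad (\xi_1,\xi_2)=(-2,1),\qquad E_0=5.
$$
Then $M_{12}=\int A_0\bar\psi_1\psi_2$ and $D=\int A_0\,\partial_2(\bar\psi_1\psi_2)$. The real and imaginary parts of $\bar\psi_1\psi_2$ and $\partial_2(\bar\psi_1\psi_2)$ are linearly independent, so we can arrange $M_{12}=1$ and $D=i$.

The data at the mirror crossing are the complex conjugates of these. Hence $\beta_r-\beta_l=4g>0$, the theorem applies, and
$$
\rho_\pm^\sigma=\mp\sigma\sqrt2/14\ne0.
$$
Thus $\tau_2$ differs from its limit by a quantity of exact order $\varepsilon^\alpha$, which is not $O(\varepsilon^{1/2})$. In this example both edges are attained only in the interior of the Brillouin zone and off its axes. This confirms that the phenomenon announced in [1] does occur.

### (d) The values $\tau_0=0$ and $\tau_0=\pi/a_1$

For these values, the four modes $a_1^{-1/2}e^{\pm i\xi_px_1}s_p$, $p=1,2$, have the same quasimomentum. The hypotheses of [2] exclude this situation, but those of [1] do not. It occurs for $a_2=\pi$ with either of the choices
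$$
a_1=2\pi,\ \ \tau_0=0,\ \ (\xi_1,\xi_2)=(-2,1),
$$
$$
\tau_0=\pi/a_1=\sqrt{3/8},\ \ (\xi_1,\xi_2)=(-3\tau_0,\tau_0).
$$

Two of the four curves rise and two fall, so (7), (8) and the localization to a window remain valid. The proof of Lemma 3 does not depend on the number of modes. Form the matrix (9) from all four modes, and let $\mu_1\le\dots\le\mu_4$ be its eigenvalues. They equal $E_{N-1},\dots,E_{N+2}$ up to $O(\delta^2)$. Therefore the replacement for (2) is
$$
\max E_N=\max_{|t|\le R,\ \theta}\mu_2+O(\varepsilon^{2\alpha}),\qquad
\min E_{N+1}=\min_{|t|\le R,\ \theta}\mu_3+O(\varepsilon^{2\alpha}).
$$

The hypotheses of [1] involve only two $2\times2$ blocks of this matrix, and they do not suffice. To see this, take $L=A_0$ and $x^*=(0,a/4)$. As in (c), choose $A_0$ so that $\int A_0f=f(x^*)$ for every product $f=\bar\psi\psi'$ of two of the four modes. The $4\times4$ matrix $M$ is then positive semidefinite, has rank one, and has no zero entry. The hypotheses of [1] hold, and its theorem asserts a gap of length of order $\delta$ near $E_0$.

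However, at $t=0$ both $\mu_2$ and $\mu_3$ equal $E_0+O(h)$, and hence so do $E_N$ and $E_{N+1}$. At $\tau_1=\pi/(2a_1)$, estimates (7) and (8) place $E_N$ a fixed distance below $E_0$, and $E_{N+1}$ a fixed distance above it. By continuity, the spectrum covers a fixed neighbourhood of $E_0$, except possibly for an interval of length $O(h)=o(\delta)$. So the asserted gap does not exist.
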